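\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\Oc{{\mathcal O}}
\def\Ec{{\mathcal E}}
\def\Cc{{\mathcal C}}
\def\Mc{{\mathcal M}}
\def\Mb{\overline{\mathcal M}}
\def\Ch{\widehat{C}}
\def\Cch{\widehat{\mathcal C}}
\def\Lb{\overline{\Lambda}}
\def\ch{{\rm ch}}
\def\Hom{{\rm Hom}}
\def\Pic{{\rm Pic}}

\begin{document}

\title{Hodge and Prym classes of cameral covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Korotkin and Zograf expressed the Hodge and Prym classes on the moduli space of quadratic differentials through the tautological class and the boundary divisors. That space is the Hitchin base of $SL(2)$ over a variable curve. We solve the same problem for every finite complex reflection group and each of its representations, and find the classes of the components of the discriminant. This covers all reductive groups, as asked by Baker. We then pass to higher degrees. We identify the derived direct images of the dual Prym bundles on the whole compactified base, and give a closed formula for Chern characters that holds on any stratum of $k$-differentials and for any finite Galois cover.
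\end{abstract}

\maketitle

\section{Introduction and statement of results}

The zeros of the Bergman tau function are a source of relations between divisor classes on moduli spaces. Korotkin and Zograf \cite{KZ} used them to show that, on the projectivized space of quadratic differentials on stable curves of genus $g\geq2$, the Hodge class and the Prym class of the canonical double cover are
\begin{equation}\label{kz}
\lambda=\tfrac{5(g-1)}{36}\psi_Q+\tfrac1{72}\delta_{deg}+\tfrac1{12}\delta,\qquad
\lambda_P=\tfrac{11(g-1)}{36}\psi_Q+\tfrac{13}{72}\delta_{deg}+\tfrac1{12}\delta .
\end{equation}
Here $\psi_Q$ is the tautological class, $\delta_{deg}$ is the class of differentials with a multiple zero, and $\delta=\sum\delta_i$ is the class of the Deligne--Mumford boundary. Korotkin, Sauvaget and Zograf \cite{KSZ} extended \eqref{kz} to the cyclic covers defined by $n$-differentials. For Hitchin's spectral covers with group $GL(n)$ the class of the discriminant was found in \cite{KZ2}, and Basok \cite{Bas} computed its three components and the Hodge class of the spectral curve. Baker \cite{Bak} treated three sums of components for $Sp(2n)$ and posed the problem for an arbitrary reductive group.

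These results concern particular groups and classes of degree one. We remove both restrictions. Let $W\subset GL(V)$ be a nontrivial finite group generated by complex reflections, with $V^W=0$ and $\dim V=r$. Let $I_1,\dots,I_r$ be basic invariants, of degrees $d_i\geq 2$. Put $E_k=\pi_*\omega^k$ on $\Mb_g$, $g\geq2$. A point $(C,q)$ of the total space of $\bigoplus E_{d_i}$ defines the {\em cameral cover}
$$\Ch=\{v\in V\otimes\omega_C\ |\ I_i(v)=q_i,\ i=1,\dots,r\},$$
with Galois group $W$ (cf. \cite{Don}). Let $P$ be the stack quotient of the complement of the zero section by $\C^*$, acting with weights $d_i$. We normalize its tautological line bundle $L$ so that $q_i$ is a map $L^{d_i}\to E_{d_i}$, and put $\psi=c_1(L)$. The group $\Pic(P)\otimes\Q$ is generated by $\psi,\lambda$ and the $\delta_i$. The setting of \cite{KZ} is $W=\Z/2$, with $\psi_Q=2\psi$. We abbreviate
$$\kappa'=12\lambda-\delta-2(g-1)\psi,\qquad \kappa''=12\lambda-\delta-4(g-1)\psi .$$

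A {\em mirror} is a reflecting hyperplane $H=\{y_H=0\}$, and a {\em flat} is an intersection $X$ of two distinct mirrors. For an orbit $O$ of mirrors let $n_O$ be the order of the pointwise stabilizer of $H\in O$, and put $\Delta_O=\prod_{H\in O}y_H^{n_O}$, $\Delta=\prod_O\Delta_O$. The cover $\Ch\to C$ is branched at the zeros of $\Delta(q)$. Let $P^\circ\subset P$ be the open set where $C$ is smooth and these zeros are simple. They can collide in two ways: $q$ becomes tangent to the image in $V/W$ of a mirror $H\in O$, or $q$ meets the image of a flat $X$. We denote the closures of these loci by $D_O$ and $D_X$, counting them with the number of points of $C$ where the collision happens, and their classes by $\delta_O$ and $\delta_X$. For $g\geq3$ they are distinct prime divisors, one for each orbit of mirrors or flats.

The admissible limit of $\Ch$ is in general not determined by a point of $P$. Following \cite{KSZ}, we pass to a proper modification $\nu:S\to P$, an isomorphism over $P^\circ$, on which the cameral covers extend to admissible $W$-covers. We take $S$ to be a smooth Deligne--Mumford stack such that $S\setminus P^\circ$ is a divisor with simple normal crossings. A representation $\rho$ of $W$, of dimension $m$, defines the {\em Prym bundle} $\Lambda_\rho$ on $S$, with fibers $\Hom_W(\rho,H^0(\omega_{\Ch}))$, and the {\em Prym class}
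$$\lambda_\rho=\nu_*c_1(\Lambda_\rho)\in\Pic(P)\otimes\Q .$$

The answer involves the following numerical data.
\begin{itemize}
\item The {\em exponents} $e_1,\dots,e_m$ of $\rho$ are the degrees of a homogeneous basis of the $\C[V]^W$-module of equivariant polynomial maps $V\to\rho$.
\item The pointwise stabilizer $W_X$ of a flat acts on $V/X$ as a reflection group of rank two. Let $f_1,f_2$ be its basic invariants, of degrees $a=a_X\leq b=b_X$. If $a=b$, choose $f_1$ to vanish on no mirror. For $H\supset X$ put $a_{H,X}=b$ if $f_1$ vanishes on $H$, and $a_{H,X}=a$ otherwise. With $N=\sum(d_i-1)$ the number of reflections, put
$$h_O=N+1-\sum_{X\subset H}(a_{H,X}-1),\qquad H\in O .$$
\item Let $e^{2\pi i\alpha_j}$, $0\leq\alpha_j<1$, be the eigenvalues on $\rho$ of the reflection in $H\in O$ with determinant $e^{2\pi i/n_O}$. Put
$$\gamma_O(\rho)=\sum_j\max\{0,\alpha_j-\tfrac12\}.$$
\item Lemma \ref{basis} below gives a basis of $W_X$-equivariant maps $V/X\to\rho$, of degrees $\epsilon_j$, that vanish like $f_1^{\sigma_j}$ along $f_1=0$. (All $\sigma_j$ are zero unless $f_1$ vanishes on a mirror.) Put
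$$\gamma_X(\rho)=\sum_j\max\Big\{0,\ \frac{\epsilon_j-b}{a},\ \frac{\epsilon_j-b+(b-a)\sigma_j}{b}\Big\}.$$
\end{itemize}

\begin{theorem}\label{main}
For every $g\geq 2$, every $W$ and every $\rho$ the following holds.
\begin{enumerate}[(i)]
\item With $WX$ denoting the orbit of the flat $X$,
$$\delta_X=|WX|\,|W_X|\,\kappa'',\qquad \delta_O=n_O|O|\,(\kappa'+h_O\,\kappa'').$$
\item The Prym class is
$$\lambda_\rho=m\lambda+\frac12\sum_{j=1}^m(e_j\kappa'+e_j^2\kappa'')-\sum_O\gamma_O(\rho)\,\delta_O-\sum_{X\bmod W}\gamma_X(\rho)\,\delta_X .$$
If $W$ is a real reflection group, all $\gamma_O(\rho)$ and $\gamma_X(\rho)$ vanish.
\item On the whole of $P$ there is an isomorphism
$$R\nu_*\Lambda_\rho^\vee\simeq\bigoplus_{j=1}^m E_{e_j+1}^\vee\otimes L^{e_j}.$$
\end{enumerate}
\end{theorem}

For Hitchin systems the result takes the shape of \eqref{kz}. Put $\delta_{deg}=\sum_O\delta_O$ and $\lambda_P=\lambda_V$.

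\begin{corollary}\label{weyl}
Let $W$ be an irreducible real reflection group with Coxeter number $h$, for example the Weyl group of a simple Lie group. Then $h_O=h$ for all $O$, and
\begin{align*}
\lambda&=\frac{(2h+1)(g-1)}{6(h+1)}\,\psi+\frac{1}{12\,rh(h+1)}\,\delta_{deg}+\frac1{12}\,\delta,\\
\lambda_P&=r\lambda+\frac{rh(g-1)}{6}\,\psi+\frac16\,\delta_{deg}+\sum_{X\bmod W}\frac{(b_X-2)(b_X-3)}{12\,b_X}\,\delta_X .
\end{align*}
\end{corollary}

The last sum vanishes in types $A,D,E$. For $r=1$, $h=2$ we recover \eqref{kz}.

In higher degree, Theorem \ref{all} of Section \ref{higher} gives a closed formula for every $\ch_d(\Lambda_\rho)$ on $S$, as a multiple of $\psi^d$ plus explicit boundary terms. It applies equally to any family of $k$-differentials with any orders of zeros and poles, and to any finite covering group. For cyclic groups and smooth curves the push-forward to $P$ can be made explicit as well. Let $W=\Z/n$, let $K=c_1(\omega)$ on the universal curve over $P$, and put
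$$\delta^{(k)}=\pi_*\prod_{i=0}^{k-1}\big((n+i)K-n\psi\big).$$
The product is the Euler class of the bundle of $(k-1)$-jets of $q$. Thus $\delta^{(1)}=n(2g-2)$, $\delta^{(2)}=\delta_{deg}$, and $\delta^{(k)}$ is the class of $n$-differentials with a zero of order at least $k$ (a virtual class if this locus is too large).

\begin{theorem}\label{cyc}
Let $\rho$ be the character of $\Z/n$ with exponent $e$, and let $1\leq d\leq n(2g-2)-3$. In the rational Chow ring of the part of $P$ over $\Mc_g$,
$$\nu_*\ch_d(\Lambda_\rho)=\sum_{k=1}^{d+1}A_{d,k}\,\psi^{d+1-k}\delta^{(k)},$$
$$A_{d,k}=\frac{n+k}{n\,(d+1)!\,k!}\sum_{j=0}^k(-1)^j\binom kj\Big(\frac n{n+j}\Big)^{d+2-k}B_{d+1}\Big(\Big\{-\frac{je}n\Big\}\Big),$$
where $B_{d+1}(x)$ is the Bernoulli polynomial and $\{\cdot\}$ is the fractional part.
\end{theorem}

For $n=2$ the pair $(A_{1,1},A_{1,2})$ is $(\frac5{72},\frac1{72})$ if $e=0$ and $(\frac{11}{72},\frac{13}{72})$ if $e=1$, in agreement with \eqref{kz}. We do not obtain a formula of this kind for the terms over the boundary of $\Mb_g$; Theorem \ref{all} describes them on $S$.

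Our proofs are algebraic. Section \ref{geom} describes the universal cameral cover and proves part (iii) of Theorem \ref{main}. Section \ref{degen} classifies the degenerations in codimension one and proves part (i). Section \ref{prym} derives part (ii) from the asymptotics of Prym differentials. Section \ref{higher} treats the classes of higher degree.

\section{Geometry of the cameral cover}\label{geom}

We use the following standard facts \cite{LT}. The ring $\C[V]$ is free over $\C[V]^W$, with generators of degree at most $N$. The stabilizer of a vector is generated by reflections. Each $\Delta_O$ is irreducible in $\C[V]^W$.

Let $\pi:\Cc\to P$ be the universal curve, and put $M=\omega\otimes\pi^*L^{-1}$ and $\xi=c_1(M)=K-\psi$. Mumford's relation $\pi_*K^2=12\lambda-\delta$ \cite{M} gives
\begin{equation}\label{kk}
\pi_*(K\xi)=\kappa',\qquad \pi_*(\xi^2)=\kappa''.
\end{equation}
The $q_i$ are sections of $M^{d_i}$. They define a map ${\rm ev}:\Cc\to[(V/W)/\C^*]$, and the universal cameral cover $f:\Cch\to\Cc$ is the pullback of $[V/\C^*]$.

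\begin{lemma}\label{smooth}
The map ${\rm ev}$ and the stack $\Cch$ are smooth, and $\omega_{\Cch/\Cc}=f^*M^N$. Moreover,
\begin{gather*}
F_\rho:=(f_*\Oc\otimes\rho)^W=\bigoplus_j M^{-e_j},\\
\Lb_\rho:=\Hom_W(\rho,\pi_*f_*\omega_{\Cch/P})=\bigoplus_jE_{e_j+1}\otimes L^{-e_j}.
\end{gather*}
\end{lemma}
\begin{proof}
For $d\geq2$ the bundle $\omega_C^d$ on a stable curve is globally generated, since $H^1(\mathfrak m_x\omega_C^d)$ is dual to $\Hom(\mathfrak m_x,\omega_C^{1-d})=0$. Hence, locally on the smooth stack $\Mb_{g,1}$, the map ${\rm ev}$ is given by a linear surjection. So it is smooth, and so is $\Cch\to[V/\C^*]$. Adjunction for the equations $I_i(v)=q_i$ gives $\omega_{\Cch/\Cc}$. A homogeneous basis of equivariant maps $V\to\rho$ splits $F_\rho$. Finally, duality for the finite flat map $f$ gives $\Hom_W(\rho,f_*\omega_{\Cch/P})=F_\rho^\vee\otimes\omega$.
\end{proof}

In particular $H^0(\Oc_{\Ch})=\C$ for every cameral cover. To construct $S$, normalize in $P^\circ$ the product of $P$ and the proper stack of admissible $W$-covers \cite{ACV}, and resolve singularities.

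\begin{proof}[Proof of Theorem \ref{main} (iii)]
We use the birational invariance of direct images, as in \cite{Kol}. Let $Y\to S$ be the family of admissible covering curves. At a node it has the form $xy=\text{monomial}$, so $Y$ has toric, hence rational, singularities. Choose a smooth $W$-equivariant $Y'$ that is proper and birational over both $Y$ and $\Cch$. The derived direct image of $\Oc$ is $\Oc$ for each of the maps $Y'\to Y$, $Y'\to\Cch$ and $\nu$. (A non-representable map factors through its relative coarse space, which has quotient singularities.) Therefore $\Oc_Y$ and $\Oc_{\Cch}$ have the same derived direct image on $P$. The identification respects the action of $W$ and the maps from $\Oc_P=R\nu_*\Oc_S$. Passing to the cones of these maps and applying $(\,\cdot\otimes\rho)^W$, we get $R\nu_*\Lambda_\rho^\vee\simeq\Lb_\rho^\vee$ by Serre duality.
\end{proof}

Now fix a flat $X$. The curve $f_1=0$ in $V/X$ has irreducible image in the quotient by $W_X$, so it is the orbit of one line $\ell=\{y=0\}$. The pointwise stabilizer of $\ell$ is cyclic of some order $n\geq1$, and $f_1$ vanishes to order $n$ along $\ell$.

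\begin{lemma}\label{basis}
The $\C[f_1,f_2]$-module of $W_X$-equivariant maps $V/X\to\rho$ has a homogeneous basis $\phi_j=y^{n\sigma_j}\phi_j'$ such that $0\leq\sigma_j<1$ and the polynomial maps $\phi_j'$ are linearly independent at each nonzero point of $\ell$. The degrees $\epsilon_j$ of the $\phi_j$ are at most $a+b-2$.
\end{lemma}
\begin{proof}
Call the module $F$, and filter $F/f_1F$ by the order $k=0,\dots,n-1$ of vanishing along $\ell$. The successive quotients are torsion-free graded $\C[f_2]$-modules, hence free. Lift homogeneous bases of them to a basis of $F$. At a nonzero point of $\ell$ the map $(V/X)/(\Z/n)\to(V/X)/W_X$ is \'etale. So near this point $F$ is freely generated by $\bigoplus_k y^k\rho_k$, where the $\rho_k$ are the eigenspaces of $\Z/n$ in $\rho$. The leading coefficients of a basis of the $k$-th quotient therefore form a basis of $\rho_k$. The degree bound is the number of reflections in $W_X$.
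\end{proof}

\section{Degenerate covers}\label{degen}

Let $\Sigma_X\subset\Cc$ be the preimage under ${\rm ev}$ of the image of $X$. By the proof of Lemma \ref{smooth} it is reduced and irreducible, of codimension two. Let $\Theta_O$ be the closure of the set of triples $(C,q,x)$ such that $C$ is smooth, $x$ is an isolated multiple zero of $\Delta_O(q)$, and $q(x)$ is not in the image of a flat. The precise definition of our divisors is
$$D_X=\pi_*[\Sigma_X],\qquad D_O=\pi_*[\Theta_O].$$

\begin{lemma}\label{codim}
Outside a subset of codimension two in $P$, the section $\Delta(q)$ has finitely many zeros, none of them at a node, and they are simple if $C$ is singular. The locus $\Theta_O$ has pure codimension two, and at its general points the zero is exactly double. For $g\geq 3$ the $D_O$ and $D_X$ are distinct prime divisors.
\end{lemma}
\begin{proof}
Fix a stable curve $C$. By global generation, a general $q$ avoids the images of the flats and has $\Delta(q)\neq0$ at the nodes. By generic smoothness it is transversal to the rest of $\{\Delta=0\}$. This settles the general points of the Deligne--Mumford divisors.

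Let $C$ be smooth. An effective divisor $E$ imposes independent conditions on $H^0(\omega_C^d)$ when $H^0(\omega_C^{1-d}(E))=0$. This holds for $E=2x$ and $E=x+y$ with $x,y$ general. Unless $g=d=2$, it also holds for all $E$ of degree three and for general $2x+2y$. The case $x+y$ shows that $\Delta(q)\equiv0$ only in codimension at least two. Away from this locus and the $\Sigma_X$, the divisor $\{\Delta_O(q)=0\}\subset\Cc$ is smooth and quasi-finite over $P$. Its ramification locus is $\Theta_O$, which thus has pure codimension two.

We claim that triple zeros have codimension three in this part of $\Cc$. For $g\geq3$ this is clear, since the $2$-jet of $q$ is arbitrary. For $g=2$ it follows in the same way wherever $\partial\Delta_O/\partial I_i\neq0$ for some $i$ with $d_i\geq3$. Suppose $\Delta_O$ involves such an $I_i$. Then the locus $\Delta_O=\partial\Delta_O/\partial I_i=0$ has codimension at least two and its components dominate $\Mc_{2,1}$. The $1$-jet at a general $x$ is arbitrary, so tangency is a further condition.

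Suppose instead that $\Delta_O$ involves only quadratic invariants. We may choose the $I_i$ separately on the irreducible factors of $W$, and each factor has at most one quadratic invariant. So $\Delta_O(q)$ is a quadratic differential. In genus two such a differential with a triple zero has divisor $4x$, with $x$ a Weierstrass point. This again has codimension three, and the claim is proved.

Finally let $g\geq3$. All $1$-jets are arbitrary, so $\Theta_O$ is irreducible. Multiple zeros at two points $x\neq y$ impose four conditions on $q$ for a general pair and at least three for every pair. Hence they occur only in codimension two in $P$, which gives the last assertion.
\end{proof}

Let $D$ be a component of some $D_O$ or $D_X$, and let $T$ be a small disc transversal to $D$ at a general point. Every multiple zero $x$ on the central fiber of the surface $\Cc_T$ is a general point of some $\Sigma_X$ or of a component of some $\Theta_O$.

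\begin{lemma}\label{normal}
There are coordinates $t$ on $T$ and $(z,t)$ at $x$ in which the cameral cover is a disjoint union of copies of
\begin{align}
&y_H^{n_O}=z^2-t &&\text{if } x\in\Theta_O,\label{nfO}\\
&f_1(v)=t+cz+O(z^2,zt),\quad f_2(v)=z,\quad v\in V/X, &&\text{if } x\in\Sigma_X.\label{nfX}
\end{align}
Here $c\neq0$, and if $a=b$ then $f_1-cf_2$ vanishes on no mirror.
\end{lemma}
\begin{proof}
Trivialize $M$ near $x$. Near a vector of $V$ the quotient by $W$ is the quotient by the stabilizer of that vector. So $y_H^{n_O}$, respectively $f_1$ and $f_2$, are functions on $\Cc$ near $x$, and they have independent differentials because ${\rm ev}$ is smooth. These differentials vanish on the tangent space of $\Theta_O$, respectively $\Sigma_X$. That space maps isomorphically onto the tangent space of $D$, so it is complementary to $\Cc_T$. Hence the differentials stay independent on $\Cc_T$.

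Now \eqref{nfO} follows from the Morse lemma with parameters. In the second case $(f_1,f_2)$ are coordinates on $\Cc_T$. The central fiber has a general tangent direction in them, since the $1$-jet of $q$ at a general point is arbitrary. Take $z=f_2$ and $t=f_1|_{z=0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
The locus $\{v\in X\otimes M\}\subset\Cch$ has class $f^*\xi^2$ and covers $\Sigma_X$ with degree $k_X=|W|/(|WX||W_X|)$. Hence $k_X[\Sigma_X]=|W|\xi^2$, and \eqref{kk} gives $\delta_X$.

To find $\delta_O$ we compute a ramification divisor in two ways, as Basok \cite{Bas} does for the ramification locus of the spectral curve. Fix $H\in O$. The divisor $\{y_H=0\}\subset\Cch$ is smooth, has class $f^*\xi$, and is finite over $P$ outside codimension two. By adjunction its ramification divisor over $P$ has class $K+(N+1)\xi$, and so pushes forward to $|W|(\kappa'+(N+1)\kappa'')$.

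Over a general point of $\Theta_O$ the divisor $\{y_H=0\}$ has $|W|/(n_O|O|)$ points, each simply ramified by \eqref{nfO}. For each flat $X\subset H$ it has $k_X$ points in $X$ over a general point of $\Sigma_X$. By \eqref{nfX} the ramification index there is the order of vanishing of $t=f_1-cf_2+\cdots$ on the line $H/X$, which is $a_{H,X}$. Therefore
$$|W|\big(\kappa'+(N+1)\kappa''\big)=\frac{|W|}{n_O|O|}\,\delta_O+\sum_{X\subset H}(a_{H,X}-1)\,|W|\kappa''.\qedhere$$
\end{proof}

\section{The Hodge and Prym classes on $P$}\label{prym}

The bundles $\Lambda_\rho$ and $\Lb_\rho$ agree on $P^\circ$. They also agree at the general points of the Deligne--Mumford divisors, where the cameral cover is admissible by Lemma \ref{codim}. It remains to compare them along a divisor $D$ as in Lemma \ref{normal}.

\subsection{Reduction to a local problem}
Make a base change $t=s^p$ on $T$, with $p$ sufficiently divisible. At each multiple zero $x$ we will insert a chain of rational components into $\Cc_T$, so that the branch points have distinct limits away from the nodes. By Abhyankar's lemma the normalization $Y$ of this surface in the cameral cover is a family of nodal curves. The Hodge bundle does not depend on the choice of a nodal model, so $Y$ computes $\Lambda_\rho$ over $T$.

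Put $\overline\Ec=F_\rho^\vee\otimes\omega$ on $\Cc_T$. Its sections are equivariant $\rho^*$-valued differentials on the cover. If $\phi_j$ is a local frame of $F_\rho$ and $\phi_j^\vee$ is the pointwise dual basis, then
$$\theta_j=\phi_j^\vee\,dz$$
is a frame of $\overline\Ec$. Let $\Ec$ be the sheaf of such differentials that are regular on $Y$. It agrees with $\overline\Ec$ away from the points $x$, so it is a subsheaf of finite colength. We have $\pi_*\Ec=\Lambda_\rho$ and $\pi_*\overline\Ec=\Lb_\rho$.

By the Leray spectral sequence $R^1\pi_*\Ec$ embeds in $\Hom_W(\rho,H^1(\omega_{Y/T}))$, which is torsion-free. Hence $\Lb_\rho/\Lambda_\rho\simeq\bigoplus_x(\overline\Ec/\Ec)_x$. The coefficient of $D$ in $c_1(\Lb_\rho)-\lambda_\rho$ is therefore $\sum_x\gamma_x$, where
$$\gamma_x=\frac1p\,{\rm length}\,(\overline\Ec/\Ec)_x .$$

Say that the frame has {\em orders} $o_j$ on a component of $Y$ over $x$ if the forms $t^{-o_j}\theta_j$ are regular and pointwise linearly independent at a general point of that component. Suppose that it has orders on every such component, and that all $z\theta_j$ lie in $\Ec$. Modulo $z\overline\Ec$ a section has the form $\sum g_j(s)\theta_j$. By independence, this section is regular along a component if and only if every $g_jt^{o_j}$ is regular. Since $Y$ is normal, we obtain
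\begin{equation}\label{len}
\gamma_x=\sum_j\max\big(\{0\}\cup\{-o_j\text{ for the components over }x\}\big).
\end{equation}

\subsection{Asymptotics of Prym differentials near $D_O$}
In \eqref{nfO} one component, with coordinate $u=z/t^{1/2}$, separates the branch points. A frame of $F_\rho$ is $\phi_j=(z^2-t)^{\alpha_j}w_j$, where the $w_j\in\rho$ are eigenvectors of the reflection. Then
$$\theta_j=t^{1/2-\alpha_j}(u^2-1)^{-\alpha_j}\,w_j^\vee\,du .$$
The order of $z\theta_j$ is $1-\alpha_j>0$. So \eqref{len} gives $\gamma_x=\gamma_O(\rho)$.

\subsection{Asymptotics of Prym differentials near $D_X$}
In \eqref{nfX} insert a component with coordinate $u=z/t^{b/a}$. If $a<b$, insert also an intermediate component with coordinate $u'=z/t$. On the first component the rescaled point $t^{-1/a}v$ satisfies, in the limit,
\begin{equation}\label{line}
(f_1,f_2)=(1,u)\quad\text{if } a<b,\qquad (f_1,f_2)=(1+cu,u)\quad\text{if } a=b .
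\end{equation}

These components separate the branch points. Indeed, the discriminant of $W_X$ is a reduced weighted homogeneous polynomial in $f_1,f_2$. If it has the factor $f_1$, then $a<b$, and this factor gives one branch point, tending to $u'=-1/c$. The product of the other factors has some degree $k$ in $f_2$. It vanishes to order $k$ on the central fiber and has $k$ distinct roots on the line \eqref{line}.

Take the frame $\phi_j$ of Lemma \ref{basis}. On the first component we write $\phi_j(v)=t^{\epsilon_j/a}\phi_j(t^{-1/a}v)$. The $\phi_j$ are independent off the mirrors, so the orders are
$$o_j=\frac{b-\epsilon_j}{a}.$$

On the intermediate component $f_1(t^{-1/b}v)\sim t^{1-a/b}(1+cu')$ and $f_2(t^{-1/b}v)=u'$. Thus $t^{-1/b}v$ tends to a nonzero point of $\{f_1=0\}$. By equivariance we may assume that this point lies on $\ell$. Then $y(t^{-1/b}v)^n$ has order $1-a/b$ in $t$, and Lemma \ref{basis} gives the orders
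$$o_j'=\frac{b-\epsilon_j-(b-a)\sigma_j}{b}.$$

The orders of $z\theta_j$ are $o_j+b/a$ and $o_j'+1$. Both are positive, because $\epsilon_j\leq a+b-2$ and $\sigma_j<1$. So \eqref{len} gives $\gamma_x=\gamma_X(\rho)$.

\subsection{Proof of Theorem \ref{main} (ii) and its consequences}
By \cite{M} we have $c_1(E_{e+1})=\lambda+\frac12e(e+1)(12\lambda-\delta)$. The rank of $E_{e+1}$ is $(2e+1)(g-1)$ for $e\geq 1$. Lemma \ref{smooth} now gives
$$c_1(\Lb_\rho)=m\lambda+\frac12\sum_j(e_j\kappa'+e_j^2\kappa''),$$
and subtracting the local contributions yields the formula. For a real group $\alpha_j\in\{0,\frac12\}$, and $W_X$ is dihedral, so that $a=2$, $\epsilon_j\leq b$ and $\sigma_j=0$. Hence all the corrections vanish. \qed

\begin{proof}[Proof of Corollary \ref{weyl}]
We have $2N=rh$, and a flat $X$ lies in $b_X$ mirrors. Fix $H$. Since $\sum_{X\subset H}(b_X-1)=N-1$, we get $h_O=2+\sum_{X\subset H}(b_X-2)$. By Schur's lemma the squared cosines of the angles between $H$ and all the mirrors add up to $N/r=h/2$. For the mirrors through $X$ they add up to $b_X/2$. So $h/2=1+\sum_{X\subset H}(b_X/2-1)$, that is, $h_O=h$. Thus $\delta_{deg}=rh(\kappa'+h\kappa'')$, which is the first formula.

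The exponents of $V$ satisfy the Shephard--Todd identity $\prod(1+e_jt)=\sum_{w\in W}t^{{\rm codim}\,V^w}$. Hence $\sum e_j=N$ and $\sum_{i<j}e_ie_j=\sum_X(b_X-1)$, where $X$ runs over all flats. Counting pairs of mirrors gives $\sum_Xb_X(b_X-1)=N(N-1)$, and summing $h_O=h$ over the mirrors gives $\sum_Xb_X(b_X-2)=N(h-2)$. It follows that
$$\sum_je_j^2=\frac{N(2h-1)}3+\frac13\sum_X(b_X-2)(b_X-3).$$
Substitute this into Theorem \ref{main} (ii), and use $\kappa'-\kappa''=2(g-1)\psi$ and $\delta_X=2b_X|WX|\kappa''$.
\end{proof}

In rank at least two the tautological class can be eliminated altogether.

\begin{corollary}
If $r\geq2$, then for any orbit $O$ and any flat $X$
$$2(g-1)\psi=\frac{\delta_O}{n_O|O|}-\frac{(h_O+1)\,\delta_X}{|WX||W_X|}.$$
Consequently $\psi$, $\lambda$ and all $\lambda_\rho$ are combinations of boundary divisors, and $\Pic(P^\circ)\otimes\Q=0$.
\end{corollary}
\begin{proof}
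Solve the two equations of Theorem \ref{main} (i) for $\kappa'$ and $\kappa''$.
\end{proof}

\begin{remark}
For a reductive group with positive-dimensional center, $q$ also contains abelian differentials, which do not affect $\Ch$. Forgetting them is a smooth map with irreducible fibers, defined outside codimension two and preserving $\psi$. So parts (i) and (ii) of Theorem \ref{main} hold without change.
\end{remark}

\begin{remark}
For $W=\Z/n$ and $W=S_n$ we recover the formulas of \cite{KSZ} and \cite{Bas}, apart from two signs in their arXiv versions. One is the sign of the $\delta_{deg}$-correction in \cite{KSZ}. Ours is forced by the symmetry $\lambda_\rho=\lambda_{\rho^*}$, which follows from \eqref{grr} below. The other is the sign of the tautological term for the Maxwell stratum in \cite{Bas}. Ours agrees with the total class of the discriminant in \cite{KZ2}.

The symmetry also checks the last entry in $\gamma_X$. For $W=G(6,3,2)$, of order $24$, the representations $V$ and $V^*$ have exponents $1,7$ and $3,5$. One finds $\gamma_X(V)=\frac13$, and all the other corrections vanish. So $\lambda_V-\lambda_{V^*}=8\kappa''-\frac13\cdot24\kappa''=0$.
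\end{remark}

\section{Classes of higher degree}\label{higher}

\subsection{The Riemann--Roch formula}
In this subsection and the next, $S$ is any connected smooth Deligne--Mumford stack with a simple normal crossing divisor $\bigcup Z_i$. We write $\zeta_i=[Z_i]$, denote by $t_i$ a local equation of $Z_i$, and work in the rational Chow ring. Let $\pi:\Cc\to S$ be a family of stable pointed curves, smooth outside $\bigcup Z_i$. Let it carry an admissible cover with a finite group $G$, unramified away from the marked points and nodes. A representation $\rho$ of $G$ of dimension $m$ defines $\Lambda_\rho$ as before.

A {\em special point} $p$ is a marked point or a branch of a node, and $\psi_p$ is its cotangent class. For a branch $p$, the opposite branch is $p'$, and $\Cc$ has the local equation $xy=\prod t_i^{\mu_i(p)}$. The marked points form a finite \'etale cover of $S$. The branches with $\mu_i(p)>0$ form a finite \'etale cover of $Z_i$, and so do the connected curves obtained by separating these nodes. A sum of classes over such objects means the push-forward from the corresponding cover.

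At a point above $p$, consider the generator of the stabilizer that rotates the branch by the least positive angle. Let $e^{2\pi i\alpha_{p,j}}$, $0\leq\alpha_{p,j}<1$, be its eigenvalues on $\rho$. Fix $d\geq1$ and put
$$\beta(p)=\sum_jB_{d+1}(1-\alpha_{p,j}),\qquad\text{so that}\quad \beta(p')=(-1)^{d+1}\beta(p).$$
We use the Grothendieck--Riemann--Roch formula for admissible covers (Chiodo \cite{Chi} for cyclic groups, Tseng \cite{Ts} in general; see also \cite{Zh,LMN}). With $\kappa_d=\pi_*\big(c_1(\omega_{\log})^{d+1}\big)$, its pullback to $S$ reads
\begin{multline}\label{grr}
(d+1)!\,\ch_d(\Lambda_\rho)=mB_{d+1}(0)\,\kappa_d-\sum_{p\ \rm marked}\beta(p)\psi_p^d\\
+\frac12\sum_i\sum_{p\ {\rm over}\ Z_i}\mu_i(p)\beta(p)\,\frac{\psi_p^d-(-\psi_{p'})^d}{\psi_p+\psi_{p'}} .
\end{multline}

\subsection{Arbitrary strata of differentials}
Suppose that the curves carry a $k$-differential. By this we mean a rational section $w$ of $\omega_{\log}^k\otimes\pi^*\mathcal L^{-1}$, for a line bundle $\mathcal L$ on $S$, whose zeros and poles outside $\bigcup Z_i$ lie at the marked points. Put $\psi=c_1(\mathcal L)/k$. For cameral covers we take $w=\Delta(q)$ and $\mathcal L=L^{\deg\Delta}$, so $\psi$ keeps its meaning.

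A {\em stratum} $Z$ of $S$ is a connected component of $\bigcap_{i\in I}Z_i$. We write $I=I_Z$ and allow $Z=S$. Let $v$ be a component of the general fiber over $Z$, of geometric genus $g_v$ and with $n_v$ special points, and put $\chi_v=2g_v-2+n_v$. For $i\in I_Z$ let $k\,l_i(v)$ be the order of $w$ along the component of $\pi^{-1}(Z_i)$ that contains $v$. Near a special point $p\in v$ the divisor of $w$ is a Cartier divisor supported on the boundary of a toric chart. Hence
\begin{equation}\label{mono}
w=\text{unit}\cdot x^{ks_p}\prod_it_i^{k\,l_i(v)}\,\Big(\frac{dx}x\Big)^k
\end{equation}
for some rational $s_p$, where $x$ is a coordinate at $p$. Put
$$c_d(v)=\frac1{d+1}\Big(mB_{d+1}(0)\,\chi_v-\sum_{p\in v,\ s_p\neq0}\frac{\beta(p)}{s_p^{\,d}}\Big).$$
Let $R_d$ be the sum of the marked point and node terms of \eqref{grr} that have $s_p=0$, divided by $(d+1)!$. These are the points where the differential has a pole of order exactly $k$. For cameral covers $R_d$ is supported on the boundary. It is the counterpart of the term $\delta/12$ in \eqref{kz}.

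\begin{theorem}\label{all}
For every $d\geq1$,
$$\ch_d(\Lambda_\rho)=\sum_Z\sum_vc_d(v)\Big[\,e^{\psi}\,[Z]\prod_{i\in I_Z}\frac{e^{l_i(v)\zeta_i}-1}{\zeta_i}\Big]_d+R_d,$$
where $[\,\cdot\,]_d$ denotes the part of codimension $d$.
\end{theorem}

The term $Z=S$ is a multiple of $\psi^d$. For $d=1$ and the Hodge and Prym bundles of abelian or quadratic differentials, its coefficient is the rational constant in the formulas of Eskin, Kontsevich and Zorich \cite{EKZ}. On open strata the relations \eqref{psi} and \eqref{kappa} below are due to Chen \cite{Chen}, and versions of \eqref{psi} with boundary terms appear in \cite{Sau,CMZ}. The bookkeeping is that of piecewise polynomials, as in \cite{MPS,LMN}.

\begin{proof}
Let $Q=(Q_Z)$ be a collection of polynomials in $\psi$ and formal variables $t_i$, $i\in I_Z$. Define a class $\langle Q\rangle$ as follows. In each $Q_Z$ keep the terms divisible by $\prod_{i\in I_Z}t_i$, replace this product by $[Z]$ and the remaining $t_i$ by $\zeta_i$, and sum over $Z$. Two rules are immediate from the definition.
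\begin{enumerate}[(a)]
\item If all $Q_Z$ come from one polynomial by setting $t_i=0$ for $i\notin I_Z$, then $\langle Q\rangle$ is the value of that polynomial at $t_i=\zeta_i$.
\item Let $Q$ be a collection on a finite \'etale cover of $Z_i$, in which $t_i=\zeta_i$ is treated as a constant. Then $\langle Q\rangle$ pushes forward to $\langle t_i\sum Q\rangle$. Here the sum is over the sheets, and is zero on strata not contained in $Z_i$. For a cover of $S$ the same holds without the factor $t_i$.
\end{enumerate}
Put $u_v=\psi+\sum_{i\in I_Z}l_i(v)t_i$. The double sum in the theorem equals $\frac1{d!}\langle\sum_vc_d(v)u_v^d\rangle$.

The leading coefficient of \eqref{mono} at $p$ is a nowhere vanishing section of a line bundle on the cover that parametrizes $p$. On this cover it gives
\begin{equation}\label{psi}
s_p\psi_p=\langle u_{v(p)}\rangle,
\end{equation}
where $v(p)$ is the component containing $p$. Rewriting \eqref{mono} on the other branch of a node gives
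\begin{equation}\label{edge}
s_{p'}=-s_p,\qquad u_{v(p')}-u_{v(p)}=s_p\sum_i\mu_i(p)t_i .
\end{equation}

Next we show, for all such families at once, that
\begin{equation}\label{kappa}
\kappa_d=\Big\langle\sum_v\chi_vu_v^d\Big\rangle .
\end{equation}
This is clear for $d=0$. For $d\geq1$, multiply the divisor of $w$ by $c_1(\omega_{\log})^d$ and push forward. The bundle $\omega_{\log}$ is trivial along the marked points, so
$$\kappa_d=\psi\,\kappa_{d-1}+\sum_i\sum_{v\ {\rm over}\ Z_i}l_i(v)\,\kappa_{d-1}(v).$$
Here $\kappa_{d-1}(v)$ is the kappa class of the family of normalized components $v$, pointed by their special points. That family carries the differential $w/t_i^{k\,l_i(v)}$, with tautological class $\psi+l_i(v)\zeta_i$. By induction and (b), the right side equals $\langle\sum_v\chi_v(\psi+\sum_il_i(v)t_i)u_v^{d-1}\rangle$. This proves \eqref{kappa}.

By \eqref{psi}, (a) and (b), the marked points with $s_p\neq0$ contribute
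$$-\Big\langle\sum_p\beta(p)s_p^{-d}u_{v(p)}^d\Big\rangle$$
to \eqref{grr}. In the same way the branches with $s_p\neq0$ contribute
$$\frac12\Big\langle\sum_p\beta(p)\Big(\sum_i\mu_i(p)t_i\Big)\frac{u_{v(p)}^d-u_{v(p')}^d}{s_p^{d-1}(u_{v(p)}-u_{v(p')})}\Big\rangle
=-\Big\langle\sum_p\beta(p)s_p^{-d}u_{v(p)}^d\Big\rangle .$$
The equality uses \eqref{edge} and $\beta(p')s_{p'}^{-d}=-\beta(p)s_p^{-d}$. Substituting these two contributions and \eqref{kappa} into \eqref{grr} proves the theorem.
\end{proof}

For example, when two zeros of a quadratic differential collide, the rational tail $v$ has $s_p=\frac32,\frac32,-2$. Then $c_1(v)=\frac1{72}$ for the Hodge bundle and $c_1(v)=\frac{13}{72}$ for the Prym bundle.

\subsection{Proof of Theorem \ref{cyc}}
Put $l=n(2g-2)$ and $\beta_j=B_{d+1}(\{-je/n\})$. Over $\Mc_g$, after the zeros are ordered, \eqref{grr} is the pullback of the class
$$\Omega=\beta_0\kappa_d-\beta_1\sum_i\psi_i^d+\sum_{|J|\geq2}\beta_{|J|}\,\iota_{J*}\frac{\psi_p^d-(-\psi_{p'})^d}{\psi_p+\psi_{p'}}$$
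on the space $\Mc^{rt}_{g,l}$ of curves with rational tails. Here $\iota_J$ is the inclusion of the divisor on which the points of $J$ lie on a tail, and $p'$ is the branch on the tail.

We first push $\Omega$ forward to the $l$-th fiber power $\Cc_g^{\,l}$ of the universal curve over $\Mc_g$ (cf. \cite{AG}). For $I\neq\emptyset$ let $T_I$ be $K^{d+1-|I|}$ times the class of the diagonal where the points of $I$ coincide, and put $T_I=0$ if $|I|>d+1$. When the point $j$ is forgotten, $\psi_i^d$ equals the pullback of $\psi_i^d$ plus $\iota_{\{i,j\}*}\psi_p^{d-1}$. By induction on $l$, the class $\psi_i^d$ pushes forward to $\sum_{I\ni i}T_I$. Applying this to $\psi_{l+1}^{d+1}$, we see that $\kappa_d$ pushes forward to $\pi_*K^{d+1}+\sum_IT_I$. In the $J$-th term only the power $\psi_{p'}^{|J|-2}$ survives integration over the tail, and its integral is $1$. So that term pushes forward to $(-1)^{|J|}\beta_{|J|}\sum_{I\supseteq J}T_I$.

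Let $E=\sum x_i$ be the sum of the sections of the universal curve over $\Cc_g^{\,l}$, and put $z_j=\prod_{i<j}(E+iK)$. The relations $x_i^2=-Kx_i$ give $z_j=j!\sum_{|I|=j}\prod_{i\in I}x_i$. Hence the push-forward of $\Omega$ is $\pi_*Q$, where
$$Q=\sum_{j=0}^{d+1}\frac{b_j}{j!}K^{d+1-j}z_j,\qquad b_j=\sum_{i=0}^j(-1)^i\binom ji\beta_i .$$

Now pull back along the map from $P$ to the relative symmetric power $\Cc_g^{(l)}$ that sends $q$ to its divisor. Both spaces are smooth, so refined pullback commutes with push-forward from $\Mc^{rt}_{g,l}$. We must check that the fiber product has no further components of dimension at least $\dim P=2g-3+l$.

Consider the differentials with $k$ distinct zeros, of which $k'\geq1$ are multiple. The fibers over this locus have dimension $l-k-k'$. Its components have dimension $2g-3+k$, except for those consisting of $n$-th powers of abelian differentials, which have dimension $2g-2+k$ \cite{Sch}. For the latter $k'=k$. Thus a further component can lie only over the $n$-th powers with a single zero. These have codimension $l-2>d$ in $P$ and may be removed. It follows that
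$$(d+1)!\,\nu_*\ch_d(\Lambda_\rho)=\pi_*Q,\qquad\text{with } E=n(K-\psi).$$

It remains to expand the homogeneous polynomial $Q(K,\psi)$ in the basis $\psi^{d+1-k}z_k$. Put $y_j=n/(n+j)$. At $K=y_k\psi$ we have $z_j/j!=(-1)^j\binom kjK^j$. Binomial inversion then gives $Q(y_k,1)=\beta_ky_k^{d+1}$ for $0\leq k\leq d+1$. By Newton's interpolation formula the coefficient of $\psi^{d+1-k}z_k$ is
$$\frac1{\prod_{i<k}(n+i)}\sum_{j=0}^k\frac{\beta_jy_j^{d+1}}{\prod_{i\leq k,\,i\neq j}(y_j-y_i)}
=\frac{n+k}{n\,k!}\sum_{j=0}^k(-1)^j\binom kj\beta_j\,y_j^{d+2-k}.$$
Since $\pi_*z_0=0$ and $\pi_*z_k=\delta^{(k)}$, the theorem follows. \qed

\end{document}
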